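# A Lyapunov centre theorem without imaginary eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyapunov's centre theorem and its extensions obtain closed orbits near an equilibrium from a nonzero imaginary eigenvalue. For natural Lagrangian systems with gyroscopic forces, we replace this spectral hypothesis by a topological one. Suppose that an isolated equilibrium has nonzero Brouwer index and is not a local maximum of the potential. Then arbitrarily small closed orbits exist at almost every energy slightly above the equilibrium energy, or the critical level itself carries bounded motions of every small amplitude. Without gyroscopic forces, closed orbits exist at every such energy. For Newtonian systems with Coriolis forces, closed orbits accumulate at every isolated mountain-pass equilibrium, in every dimension at least two. We also settle a conjecture and two questions of Gołębiewska, Pérez-Chavela, Rybicki and Ureña.

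## 1. Introduction

Consider the Lagrangian

$$L(q,\dot q)=\tfrac12 g_q(\dot q,\dot q)+\theta_q(\dot q)-V(q),\tag{1}$$

where the Riemannian metric $g$, the one-form $\theta$ and the potential $V$ are of class $C^2$ near $0\in\mathbb R^N$. The energy $\mathcal E=\frac12g(\dot q,\dot q)+V$ is conserved. An important case is a Newtonian system with Coriolis forces,

$$\ddot q=\Omega\dot q-V'(q),\qquad \Omega\text{ a constant skew-symmetric matrix}.\tag{2}$$

Throughout, $0$ is an isolated critical point of $V$ and $V(0)=0$. We write $i_B$ for the Brouwer index of $V'$ at $0$, and $B_\rho=\{|q|<\rho\}$. A *closed orbit* is a nonconstant periodic solution. Closed orbits *accumulate at* $0$ if every $B_\rho$ contains one entirely. We ask when this happens.

### Previous results

For nondegenerate equilibria, Lyapunov's nonresonance condition was relaxed by Weinstein [W], Moser [Mo], Fadell–Rabinowitz [FR] and Bartsch [Ba].

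For degenerate equilibria, Szulkin [Sz] obtained closed orbits when the critical groups are nontrivial. Dancer–Rybicki [DR] obtained global branches when the Brouwer index is nonzero; see also [RR, GKRS]. Gołębiewska, Pérez-Chavela, Rybicki and Ureña [GPRU] worked out this theory for (2) in dimensions two and three.

All these theorems require a nonzero imaginary eigenvalue of the linearization, and the orbits they produce have a finite limiting period.

Without such an eigenvalue, the case of a local minimum of $V$ is known, because the nearby energy levels are compact. Struwe [St] gives closed orbits at almost every small energy, and Bolotin [Bo] gives them at every small energy if $\theta=0$.

Near a saddle, the energy levels leave every small neighbourhood. For $\theta=0$ there are global existence theorems on noncompact regular levels, under conditions at infinity [BPV, SZ]. There are also connecting-orbit results when the boundary of the Hill region is disconnected [FGN]. These do not give a local theorem at a general degenerate saddle. Localized magnetic orbits were recently obtained in [ABM], for $V=0$ near a maximum of the field strength.

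### New results

Fix a coefficient field. The critical groups of $V$ at $0$ are

$$C_k(V)=H_k\big(\{V\le0\}\cap B_\rho,\ (\{V\le0\}\cap B_\rho)\setminus\{0\}\big),\qquad\rho\text{ small}.$$

Call the equilibrium **essential** if $C_k(V)\ne0$ for some $k<N$. This holds whenever $i_B\neq0$ and $0$ is not a local maximum of $V$ (see Section 2). The Hessian may vanish, and $V$ may be infinitely flat.

**Theorem 1.** *For an essential equilibrium of (1), at least one of the following holds.*

**(a)** *For every $\rho>0$ there is $\varepsilon>0$ such that $B_\rho$ contains a closed orbit of energy $E$ for almost every $E\in(0,\varepsilon)$.*

**(b)** *For every sufficiently small $\rho>0$ there is a solution $q:\mathbb R\to\mathbb R^N$ of energy $0$ with $\max_t|q(t)|=\rho$.*

In particular, (a) holds if the equilibrium is an isolated invariant set within its own energy level. Section 6 gives a smooth example in which (a) fails, so (b) cannot be deleted. The next two theorems have no alternative.

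**Theorem 2.** *If $d\theta=0$ and the equilibrium is essential, then (a) holds for every $E\in(0,\varepsilon)$.*

Thus, for $\ddot q+V'(q)=0$, closed orbits accumulate at every isolated equilibrium of nonzero Brouwer index that is not a local maximum.

Call $0$ a *mountain pass* if $C_1(V)\ne0$. This is the topological version of a saddle of Morse index one.

**Theorem 3.** *For (2) with $N\ge2$, closed orbits accumulate at every local minimum and every mountain pass. In particular, for $N=2$ they accumulate at every essential equilibrium. At a mountain pass where $V''(0)$ has a negative eigenvalue, (a) holds.*

The planar system of [GPRU] is

$$\ddot x+2\dot y+V_x=0,\qquad \ddot y-2\dot x+V_y=0.\tag{3}$$

Suppose that $V''(0)$ has eigenvalues $0$ and $\beta<-4$. It is conjectured in [GPRU, §3] that a branch of closed orbits bifurcates if $i_B<0$, and that none does if $i_B>0$.

**Theorem 4.** *Consider (3), where $V''(0)$ has eigenvalues $0$ and $\beta<-4$.*

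1. *If $i_B\ge0$, some $B_\rho$ contains no closed orbit.*
2. *If $i_B<0$, the closed orbits in a suitable phase-space neighbourhood of the equilibrium form one continuous family $\gamma_E$, with exactly one orbit for each energy $E\in(0,\varepsilon)$. As $E\downarrow0$, the orbit $\gamma_E$ shrinks to the equilibrium and its minimal period tends to infinity.*

This family lies in an unbounded branch in the sense of [GPRU, Definition 2.1]. The conjecture therefore holds, with the necessary understanding that the branch reaches the equilibrium at infinite period. Theorem 3 also gives closed orbits in the nilpotent case $\beta=-4$, $i_B<0$, which the conjecture excludes.

**Corollary 5.** *Every planar circular restricted problem with $n\ge2$ primaries has at least $n$ libration points at which (a) holds for planar orbits. For three primaries in a Lagrange triangle there are at least five. No nondegeneracy assumption is needed.*

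### Method

We use the free-period action functional, as in [Co, Ab], and Struwe's monotonicity argument [St]. The idea of obtaining a linking from the topology of the Hill region comes from [BPV, SZ].

The difficulty is to localize the minimax. The periods are unbounded as $E\downarrow0$, and with gyroscopic forces a small action does not force an orbit to be short. We divide the action by the distance from the loop to $\partial B_\rho$. The spurious critical points of this quotient solve the equations of motion up to a force of small *total impulse*. Such a force changes the energy very little, however long the period. In the limit, spurious critical points therefore give the solutions in (b).

## 2. A cycle in the forbidden region

We use these standard facts about isolated critical points of $C^2$ functions. See [MW, Chapter 8] and [Ch], and [Da, Mc] for duality.

- **(F1)** The groups $C_k(V)$ are finite-dimensional and vanish for $k>N$. Moreover $i_B=\sum_k(-1)^k\dim C_k(V)$.
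- **(F2)** $C_0(V)\ne0$ exactly at a local minimum, and $C_k(V)\cong C_{N-k}(-V)$.
- **(F3)** Let $f$ be a function on a Hilbert space, with Fredholm Hessian of finite Morse index $\nu$. Then $C_k(f)\cong C_{k-\nu}(\hat f)$, where $\hat f$ is its Lyapunov–Schmidt reduction to the kernel.
- **(F4)** Critical groups are constant along a $C^1$-continuous family of functions on a closed ball, provided each function satisfies the Palais–Smale condition and has the centre as its only critical point.

By (F2), $C_N(V)=0$ unless $0$ is a local maximum. With (F1), this proves the sufficient condition for essentiality stated above.

Put $P_\rho=B_\rho\cap\{V>0\}$.

**Lemma 6.** *If $0$ is essential, there are $j\ge0$ and $\rho_0>0$ with the following property. For $0<r<\rho\le\rho_0$ there is a compact set $Z\subset P_r$ such that $\tilde H_j(Z)\to\tilde H_j(P_\rho)$ is nonzero.*

*Proof.* Let $f=-V$. By (F2), $C_{j+1}(f)\ne0$ for some $j\ge0$.

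Modify $f$ outside a small ball so that it is $C^2$ on $\mathbb R^N$, tends to $+\infty$, and has no other critical point at level $0$. To do this, take a coercive extension of $f|_{B_{3a}}$, with $a$ small. Make it smooth outside $B_{2a}$ by a $C^1$-small change supported outside $B_a$. Then add $t\chi$, where $\chi=0$ on $B_a$ and $\chi=1$ outside $B_{2a}$. By Sard's theorem, almost every small $t$ works.

Write $f^c=\{f\le c\}$. For small $c>0$, the second deformation lemma [Ch] says that $f^0$ is a deformation retract of $f^c$. Hence inclusion induces an isomorphism

$$C_{j+1}(f)\cong H_{j+1}(f^c,f^0\setminus\{0\}).$$

Choose $\rho_0$ so that $f=-V<c$ on $B_{\rho_0}$. By excision, a nonzero class is represented by a relative cycle $\Gamma$ in $B_r\cap f^0$. After flowing along $-\nabla f$ for a short time, we may assume that $\Gamma$ lies in $B_r$ and $\partial\Gamma$ lies in $P_r$.

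Suppose that $\partial\Gamma=\partial\Gamma'$ for a chain $\Gamma'$ in $P_\rho$. Then $\Gamma-\Gamma'$ bounds in $B_\rho\subset f^c$, so the class of $\Gamma$ vanishes. This is a contradiction. Take $Z$ to be the support of $\partial\Gamma$. ∎

## 3. The action functional

Fix $R\in(0,1)$ so that the data are defined near $\bar B_R$, the origin is the only critical point there, and

$$|(\partial_\xi g)_q(v,v)|\le\tfrac12g_q(v,v)\qquad\text{for }|q|\le R,\ |\xi|\le2R.\tag{4}$$

All loops below lie in $\bar B_R$. Constants denoted by $C$ depend only on the data and $R$.

Give $H^1(\mathbb R/\mathbb Z,\mathbb R^N)$ an equivalent Hilbert norm that dominates $\|\cdot\|_\infty$. A point $u=(x,\sigma)\in H^1\times\mathbb R$ represents the loop $q(t)=x(t/T)$ of period $T=e^\sigma$. Define

$$S_E(u)=\int_0^T(L+E)\,dt=K+\Theta+T\int_0^1(E-V(x)),$$

where

$$K=\frac1{2T}\int_0^1g_x(x',x'),\qquad\Theta=\int_0^1\theta_x(x').$$

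This is a $C^1$ functional, and

$$\partial_\sigma S_E=-K+T\int_0^1(E-V(x))=\int_0^T(E-\mathcal E)\,dt.\tag{5}$$

Its critical points are the periodic solutions of energy $E$. Constant critical points have action zero. With $\ell=\ell(x)=\int_0^1|x'|$, we have

$$\ell^2\le\|x'\|_2^2\le CTK,\qquad|\Theta|\le C\min(\ell,\ell^2).\tag{6}$$

For the quadratic bound on $\Theta$, subtract the constant form $\theta_{x(0)}$.

**Lemma 7.** *Let $\bar x$ denote the mean of $x$. There is $T_0\in(0,1)$ such that, for $T\le T_0$ and every $E$,*

$$dS_E(u)\big(2(x-\bar x),1\big)\ge S_E(u).$$

*Proof.* Put $\xi=x-\bar x$, so that $\|\xi\|_\infty\le\min(\ell,2R)$. By (4), $d_xK\,\xi\ge\frac32K$. Also,

$$|d_x\Theta\,\xi|=\Big|\int d\theta_x(\xi,x')\Big|\le C\ell^2,\qquad
\Big|\int V'(x)\cdot\xi\Big|=\Big|\int(V'(x)-V'(\bar x))\cdot\xi\Big|\le C\ell^2.$$

For $T\le1$, (5) and (6) now give

$$dS_E(2\xi,1)\ge2K+T\int(E-V)-C\ell^2\ge S_E+(1-CT)K.$$

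Choose $T_0$ with $CT_0\le1$. ∎

Call $u$ a **$\delta$-orbit of energy $E$** if

$$\partial_\sigma S_E(u)=0,\qquad|d_xS_E(u)\,\xi|\le\delta\|\xi\|_\infty\quad\text{for all }\xi\in H^1.$$

Call a radius $\rho\le R$ **good** if, for some $\delta\in(0,\rho/2)$, there is no $\delta$-orbit with

$$0<E\le\delta,\qquad T\ge T_0,\qquad S_E(u)\le\delta,\qquad\rho-\delta\le\|x\|_\infty\le\rho.\tag{7}$$

**Lemma 8.** *If $\rho$ is not good, there is a solution of energy $0$, defined on $\mathbb R$, with $\max|q|=\rho$. If $d\theta=0$, every $\rho\le R$ is good.*

*Proof.* Consider a $\delta$-orbit satisfying (7). Let $p=L_{\dot q}$, and let

$$H(q,p)=\tfrac12g_q^{-1}(p-\theta_q,p-\theta_q)+V(q).$$

By the Riesz representation theorem,

$$\dot q=H_p,\qquad dp=-H_q\,dt+d\mu\tag{8}$$

for a vector-valued measure $\mu$ on $\mathbb R/T\mathbb Z$ of total variation at most $\delta$. Since $H_q(q,p)\in L^1$, the function $p$ has bounded variation. Hence $\Lambda=\|\dot q\|_\infty$ is finite.

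As $H$ is quadratic in $p$, the chain rule for functions of bounded variation gives

$$d[H(q,p)]=\tfrac12(\dot q^++\dot q^-)\cdot d\mu,$$

where $\dot q^\pm$ are the one-sided limits. By (5), the mean of $H$ is $E$. Therefore

$$|H(q,p)-E|\le\Lambda\delta.$$

It follows that $\Lambda^2\le C(1+\Lambda\delta)$. Thus $\Lambda\le C$ and $|H|\le C\delta$, *independently of $T$*.

If $\rho$ is not good, take such loops $q_i$ with $\delta_i\to0$. Extend them periodically, and shift time so that $|q_i(0)|=\|q_i\|_\infty$. The total variation of $\mu_i$ on $[-t,t]$ is at most $(2t/T_0+1)\delta_i$, which tends to zero. By the integral form of (8) and Arzelà–Ascoli, a subsequence of $(q_i,p_i)$ converges locally uniformly to a solution of Hamilton's equations. The limit has energy zero and satisfies $\max|q|=|q(0)|=\rho$.

If $d\theta=0$, then $\Theta=0$, and (5) gives $2K=S_E\le\delta$. Consequently

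$$\int_{-t}^tg(\dot q_i,\dot q_i)\le(2t/T_0+1)\delta_i\to0.$$

The limit is then an equilibrium on $\partial B_\rho$, which is impossible. ∎

## 4. The localized minimax

**Proposition 9.** *Suppose that $0$ is essential and that $\rho\le\min(R,\rho_0)$ is good. There is $\varepsilon>0$ such that, for almost every $E\in(0,\varepsilon)$, the ball $B_\rho$ contains a closed orbit of energy $E$ with $0<S_E\le1$.*

*Proof.* Take $\delta$ from the definition of a good radius. On the open convex set $X=\{(x,\sigma):\|x\|_\infty<\rho\}$, define

$$\psi(u)=\min\{\delta,\ \rho-\|x\|_\infty\},\qquad F_E=\frac{S_E}{\psi}.$$

**Step 1: test loops of small action.** Let $0<r<\rho/2$, and take $Z\subset P_r$ from Lemma 6. Put $2\varepsilon=\min_ZV$, so that $0<\varepsilon\le Cr^2$. Since $Z$ has nonzero reduced homology, it contains distinct points $a$ and $b$.

For $z\in\bar B_r$ and $0<s\le1$, let $h_0(z,s)$ be the triangular loop based at $z$ with vertices

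$$z,\qquad z+s(a-z),\qquad z+s(b-z).$$

It traverses each side at constant velocity in time $s$. At each vertex $y$ it rests for time $M(V(y)-\varepsilon)_+$, where $M$ is chosen below.

The map $h_0$ is continuous into $X$: the derivatives of the loops are step functions whose values and breakpoints vary continuously. Moreover,

$$\psi(h_0(z,s))=\delta,\qquad\ell(h_0(z,s))\le6rs,\qquad\ell(h_0(z,1))\ge2|a-b|.$$

Let $0<E<\varepsilon$. The moving part of the loop contributes at most $C_1r^2s$ to $S_E$, with $C_1$ independent of $r$, $Z$ and $M$. A rest at $y$ contributes at most $-M(V(y)-\varepsilon)_+^2$. Taking $M=C_1r^2/\varepsilon^2$, we obtain

$$S_E(h_0(z,s))\le C_1r^2s,\qquad S_E(h_0(z,s))\le0\ \text{ if }z\in Z\text{ or }s=1.\tag{9}$$

Fix $r$ so small that $C_1r^2\le\delta^2/2$ and $\varepsilon\le\delta$.

**Step 2: linking.** Fix $E_1\in(0,\varepsilon)$. It suffices to treat almost every $E\in(E_1,\varepsilon)$. For small $\ell_0\in(0,|a-b|)$, put

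$$\mathcal W=\{u\in X:\ \ell(x)=\ell_0,\ V(x(0))\le0\}.$$

If $\ell_0$ is small enough, then $V\le E_1/2$ along these loops, and (6) gives

$$S_E\ge\frac{\ell_0^2}{CT}+\frac{TE_1}{2}-C\ell_0^2\ge\sqrt{2E_1/C}\,\ell_0-C\ell_0^2=:w>0\qquad\text{on }\mathcal W.\tag{10}$$

Choose $s_0\in(0,1)$ with $6rs_0<\ell_0$ and $C_1r^2s_0\le w/4$. Set

$$Q=\bar B_r\times[s_0,1],\qquad A=(Z\times[s_0,1])\cup(\bar B_r\times\{s_0,1\}).$$

Let $\mathcal H$ be the set of continuous maps $h:Q\to X$ that equal $h_0$ on $A$. We claim that the image of every $h\in\mathcal H$ meets $\mathcal W$.

Suppose not, and let $\pi(u)=(x(0),\ell(x))$. Then $\pi h$ maps $Q$ into $O=O_-\cup O_+$, where

$$O_\pm=(P_\rho\times\mathbb R)\cup\big(B_\rho\times\{\ell:\pm(\ell-\ell_0)>0\}\big).$$

These sets are open and contractible, and their intersection is $P_\rho\times\mathbb R$.

Likewise, $A_-=A\cap\{s<1\}$ and $A_+=A\cap\{s>s_0\}$ are contractible and open in $A$, with intersection $Z\times(s_0,1)$. We have $\pi h(A_\pm)\subset O_\pm$. Naturality of the Mayer–Vietoris sequence therefore identifies

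$$H_{j+1}(A)\to H_{j+1}(O)$$

with the nonzero map $\tilde H_j(Z)\to\tilde H_j(P_\rho)$. But it factors through $H_{j+1}(Q)=0$. This proves the claim.

**Step 3: the minimax value.** Define

$$m(E)=\inf_{h\in\mathcal H}\max_QF_E\circ h.$$

By (9), (10) and Step 2,

$$0<w/\delta\le m(E)\le\delta/2,\qquad\max_AF_E\circ h_0\le m(E)/4.\tag{11}$$

The function $m$ is nondecreasing, so it is differentiable almost everywhere. Fix a point $E$ of differentiability. Write $m=m(E)$, $m'=m'(E)$, $S=S_E$ and $F=F_E$.

Assume, for a contradiction, that $S$ has no critical point in $X$ with $0<S\le1$. Put

$$T_1=3(m'+3),\qquad\mathcal Z=\{u\in X:\ m/2\le F(u)\le2m,\ T\le T_1\}.$$

On $\mathcal Z$ we have $F\le\delta$ and $0<S\le\delta$. By (6),

$$\|x'\|_2^2\le CT_1\big(1+\|x'\|_2+T_1\big)$$

there. Thus the loops in $\mathcal Z$ are bounded in $H^1$.

**Step 4: uniform descent directions.** The function $\Phi=-\log\psi$ is convex and locally Lipschitz on $X$. Its one-sided directional derivative $\Phi'(u;Y)$ is therefore upper semicontinuous in $u$ and sublinear in $Y$. The same is true of the directional derivative of

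$$G=\log F=\log S+\Phi\qquad\text{on }\{S>0\}.$$

We claim that there is $\kappa>0$ such that each $u\in\mathcal Z$ admits a vector $Y$ with

$$\|Y\|\le1,\qquad\Phi'(u;Y)<2,\qquad G'(u;Y)<-\kappa.\tag{12}$$

Suppose first that $T\le T_0$. Take $Y=-c\,(2(x-\bar x),1)$, with a uniform $c>0$ that ensures $\|Y\|\le1$. Moving $x$ towards its mean does not increase $\|x\|_\infty$, so $\Phi'(u;Y)\le0$. Lemma 7 then gives $G'(u;Y)\le-c$.

Now suppose that $T\ge T_0$. Set $\lambda(u)=0$ if $\|x\|_\infty<\rho-\delta$, and $\lambda(u)=\delta$ otherwise. The function $\psi$ is $1$-Lipschitz for the sup norm, and it is locally constant where $\lambda=0$. Since $F\le\delta$, every $Y=(\xi,\tau)$ with $\|Y\|\le1$ satisfies

$$\Phi'(u;\psi(u)Y)\le1,\qquad
G'(u;\psi(u)Y)\le\frac{dS(u)Y+\lambda(u)\|\xi\|_\infty}{F(u)}.$$

It is therefore enough to show that the numerator can be made uniformly negative.

If it cannot, there are $u_i=(x_i,\sigma_i)\in\mathcal Z$, with periods in $[T_0,T_1]$ and a common value $\lambda\in\{0,\delta\}$, such that

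$$dS(u_i)Y+\lambda\|\xi\|_\infty\ge-\|Y\|/i\qquad\text{for all }Y=(\xi,\tau).\tag{13}$$

After passing to a subsequence, $\sigma_i\to\sigma$, and $x_i\to x$ uniformly and weakly in $H^1$. Put $\xi_i=x-x_i$. Then

$$dS(u_i)(\xi_i,0)=e^{-\sigma_i}\int g_{x_i}(x_i',\xi_i')+o(1)
=-e^{-\sigma_i}\int g_{x_i}(\xi_i',\xi_i')+o(1).$$

By (13), the convergence is strong in $H^1$. Passing to the limit in (13), for both $Y$ and $-Y$, shows that $u=(x,\sigma)$ is a $\lambda$-orbit of energy $E$.

If $\lambda=\delta$, this orbit satisfies (7), contrary to the choice of $\delta$. If $\lambda=0$, it is a critical point in $X$ with $m\delta/2\le S\le\delta$, contrary to our assumption. This proves (12).

**Step 5: deformation.** For fixed $Y$, the conditions (12) persist near $u$. The set $\mathcal Z$ is closed in $X$. Sublinearity and a locally Lipschitz partition of unity therefore give a locally Lipschitz vector field $\mathcal Y$ on $X$ such that:

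- $\|\mathcal Y\|\le1$ and $\Phi'(u;\mathcal Y)\le2$ everywhere;
- $\mathcal Y=0$ on $\{F\le m/3\}$;
- $G'(u;\mathcal Y)\le0$ on $\{F>0\}$, and $G'(u;\mathcal Y)\le-\kappa$ on $\mathcal Z$.

Its flow exists in $X$ for all positive times, because its speed is bounded and $\Phi$ grows at most linearly. By (11), the flow preserves $\mathcal H$.

For small $\eta>0$, choose $h\in\mathcal H$ with

$$\max F_{E+\eta}\circ h\le m+(m'+2)\eta.$$

Apply the time-one flow to $h$. By the definition of $m$, some trajectory starting in $h(Q)$ ends with $F\ge m-\eta$. Since $F$ is nonincreasing, $F\ge m-\eta$ along this whole trajectory. At its starting point,

$$\eta T\le\eta T/\psi=F_{E+\eta}-F\le(m'+3)\eta.$$

As $\log T$ changes at speed at most one, $T\le T_1$ along the trajectory. For small $\eta$, the trajectory thus stays in $\mathcal Z$. Hence

$$m-\eta\le e^{-\kappa}\big(m+(m'+2)\eta\big).$$

Letting $\eta\to0$ gives a contradiction. So $S$ has a critical point in $X$ with $0<S\le1$. It is nonconstant because its action is positive. ∎

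**Proof of Theorem 1.** If (b) fails, Lemma 8 gives arbitrarily small good radii. Proposition 9 then gives (a). ∎

**Proof of Theorem 2.** By Lemma 8, every small $\rho$ is good. Take $\varepsilon$ from Proposition 9, and let $E\in(0,\varepsilon)$. There are closed orbits $q_i$ in $B_\rho$, of energies $E_i\to E$ and periods $T_i$, with

$$0<S_{E_i}=\int_0^{T_i}g(\dot q_i,\dot q_i)\,dt\le1.$$

Lemma 7 gives $T_i>T_0$.

Suppose that $T_i\to\infty$ along a subsequence. Then the integral of $g(\dot q_i,\dot q_i)$ tends to zero on suitable unit time intervals. A limit of these segments is an equilibrium in $\bar B_\rho$ of energy $E>0$, which is impossible.

The periods are therefore bounded. A subsequence converges to a periodic solution of energy $E$ in $\bar B_\rho$, and it is nonconstant because $E>0$. As $\rho$ was arbitrary, the theorem follows. ∎

## 5. Coriolis systems

Equation (2) is the case $g=|dq|^2$, $\theta_q(v)=\frac12\langle q,\Omega v\rangle$ of (1).

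### Proof of Theorem 3

Since $N\ge2$, minima and mountain passes are essential.

**Case 1: $V''(0)$ has a negative eigenvalue.** Then $0$ is not a minimum, so $C_1(V)\ne0$. Choose orthonormal coordinates $q=(x,y)\in\mathbb R^{N-1}\times\mathbb R$ with $V_{yy}(0)<0$.

Near $0$, the equation $V_y=0$ defines a $C^1$ graph $y=\varphi(x)$. Put $v(x)=V(x,\varphi(x))$. Since $v'(x)=V_x(x,\varphi(x))$, the function $v$ is $C^2$ and has an isolated critical point at $0$. The substitution

$$\zeta=\operatorname{sgn}(y-\varphi(x))\sqrt{v(x)-V(x,y)}$$

is a local homeomorphism that transforms $V$ into $v(x)-\zeta^2$. By (F3),

$$C_k(V)\cong C_{k-1}(v).\tag{14}$$

Thus $C_0(v)\ne0$. So $v$ has a local minimum at $0$, which is strict because the critical point is isolated.

A solution of energy zero lies in $\{V\le0\}$. Near $0$, it can therefore meet $\{V_y=0\}$ only at $q=0$, where $\dot q=0$. Hence $V_y$ never vanishes along a small nonconstant solution of energy zero.

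Let $e$ be the unit vector of the $y$-axis. By (2), the function $J=\langle\dot q-\Omega q,e\rangle$ satisfies

$$\dot J=-V_y.$$

Suppose that a nonconstant solution of energy zero stays in a small closed ball for all time. Then $J$ is strictly monotone along it. On its $\alpha$- and $\omega$-limit sets $J$ is constant, so $V_y=0$ there. Both limit sets therefore equal the equilibrium, and $J\to0$ at both ends. This contradicts strict monotonicity. So (b) fails, and Theorem 1 gives (a).

**Case 2: $V''(0)\ge0$ and $\Omega=0$.** Apply Theorem 2.

**Case 3: $V''(0)\ge0$ and $\Omega\ne0$.** Here we use Szulkin's argument [Sz].

The functional $A_T=S_0(\cdot,\log T)$ is $C^2$ and satisfies the Palais–Smale condition on a small closed ball of $H^1$. On the Fourier mode of frequency $\omega$, its Hessian at $0$ is a positive multiple of the Hermitian matrix

$$\Pi(\omega)=\omega^2I+i\omega\Omega-V''(0).$$

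Since $i\Omega$ has a negative eigenvalue, so does $\Pi(\omega)$ for small $\omega>0$. For large $\omega$ it is positive definite.

For all but countably many $T$, every $\Pi(2\pi k/T)$ with $k\ge1$ is invertible. The kernel of $A_T''(0)$ then consists of constant loops. The gradient of $A_T$ at a constant loop is constant, so $A_T$ and $-TV$ have the same reduced function. By (F3),

$$C_*(A_T)\cong C_{*-n(T)}(-V),$$

where $n(T)$ is the Morse index on loops of mean zero. We have $n(T)=0$ for small $T$, and $n(T)>0$ for large $T$.

If closed orbits did not accumulate at $0$, (F4) would make $C_*(A_T)$ independent of $T$. This is impossible, because $C_*(-V)$ is nonzero and finite-dimensional. ∎

### Proof of Theorem 4

A solution of (2) that stays in $B_\rho$ for all time has $|\dot q|\le C\rho$. Indeed, both the derivative of $\dot q-\Omega q$ and its integral over any unit interval are $O(\rho)$. We may therefore work in phase space.

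The characteristic polynomial of the linearization is $\lambda^2(\lambda^2+\beta+4)$. Its roots are a double zero and a nonzero real pair. The centre manifold theorem [Va] gives a locally invariant $C^1$ disc $W$, tangent to the generalized kernel. It contains every orbit that stays near the equilibrium for all time.

*The index on $W$.* The vector field $(\dot q,\Omega\dot q-V'(q))$ has index $i_B$, as one sees by deforming $\Omega$ to zero. In linear centre and hyperbolic coordinates $(a,b)$, write this field as $(f,k)$, and write $W=\{b=\chi(a)\}$.

The homotopy $(f,k-tD\chi(a)f)$ introduces no zeros. At $t=1$, its second component vanishes on $W$ by invariance. That component therefore equals $M(a,b)(b-\chi(a))$, where $M$ is continuous and $M(0)$ is the hyperbolic block. Since $\det M(0)<0$, the product formula for the degree shows that the field on $W$ has index $-i_B$.

A closed orbit in the disc $W$ encloses zeros of total index $1$. Small closed orbits thus force $i_B=-1$. This proves part 1.

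*The family.* If $i_B<0$, then $C_1(V)\ne0$ by (F1). Theorem 3 gives an arbitrarily small closed orbit of some energy $\varepsilon>0$. It bounds a disc $\Delta\subset W$ around the equilibrium.

The generalized kernel of a Hamiltonian matrix is symplectic, so $W$ is symplectic near the equilibrium. Hence the equilibrium is the only critical point of $\mathcal E|_\Delta$. Considering the extrema of this function shows that $0<\mathcal E<\varepsilon$ at every other interior point.

Each level $E\in(0,\varepsilon)$ in $\Delta$ is consequently a nonempty union of closed orbits, all surrounding the equilibrium. Two of them would enclose a critical point between them. So there is exactly one, $\gamma_E$.

On a local transversal, $E$ is a coordinate and the return time is continuous. Thus $\gamma_E$ and its minimal period vary continuously. The compact sets $\Delta\cap\{\mathcal E\le E\}$ shrink to the equilibrium as $E\downarrow0$. A small phase-space neighbourhood that meets $W$ in the interior of $\Delta$ contains no other closed orbits.

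*The periods.* Suppose that closed orbits $z_i$ in phase space shrink to the equilibrium with bounded periods. After time shifts and passage to a subsequence, $\dot z_i/\|\dot z_i\|_\infty$ converges locally uniformly to a nonzero bounded solution of the linearized system. The spectrum is real, so this solution is constant. But each $\dot z_i$ has mean zero over its period, a contradiction. ∎

### Proof of Corollary 5

The system is (3), with

$$V(q)=-\tfrac12|q|^2-\sum_{j=1}^n\frac{m_j}{|q-a_j|},\qquad m_j>0.$$

Its critical set is finite. This is due to Hampton–Jensen [HJ] for primaries in a central configuration, and to Zhou [Z, Theorem 1.1] for arbitrary distinct $a_j$.

Since $\Delta V=-2-\sum m_j|q-a_j|^{-3}<0$, each Hessian has a negative eigenvalue. By (14), with $v$ a function of one variable, every index lies in $\{-1,0,1\}$.

The field $V'$ has degree $1$ on a large circle and on a small circle about each primary. The indices therefore sum to $1-n$. The global maximum of $V$ has index $1$, so at least $n$ critical points have index $-1$. They are mountain passes, and Theorem 3 applies at each of them.

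For a Lagrange triangle, [GPRU, Lemma 4.3] gives degree $-2$ in the triangle and degree $-1$ in each of three disjoint exterior sectors. There are thus at least five such points. ∎

## 6. Sharpness and two further questions

**Maxima must be excluded.** For $\ddot q+V'(q)=0$ with $V=-|q|^4$, we have

$$\frac{d^2}{dt^2}\frac{|q|^2}{2}=|\dot q|^2+4|q|^4.$$

So there are no closed orbits.

**Alternative (b) cannot be deleted.** On $\mathbb R\times\mathbb C$, take

$$L=\tfrac12\dot s^2-\tfrac14s^4+\tfrac12|\dot w-U|^2,\qquad U=(i-\nu(s))w+s.$$

Here $\nu$ is smooth, $\nu(0)=0$, and $\nu(s)>0$ for $s\ne0$. In the coordinates $(s,U)$, the potential is $\frac14s^4-\frac12|U|^2$. The origin is therefore an isolated critical point with $C_2\ne0$, and it is essential since $N=3$.

The momentum $p=\dot w-U$ satisfies $\dot p=(i+\nu(s))p$. On a periodic solution, either $p\equiv0$ or $s\equiv0$. In the latter case $\frac d{dt}\langle p,w\rangle=|p|^2$, so again $p\equiv0$.

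Up to a time shift, a closed orbit of energy $a^4/4>0$ thus satisfies

$$s(t)=a\,c(at),\qquad\dot w=(i-\nu(s))w+s,$$

where $c''=-c^3$, $c(0)=1$ and $c'(0)=0$. Let $\tau$ be the period of $c$. The damped linear equation has a unique periodic solution $w_a$. It has period $\tau/a$ and depends continuously on $a$.

The function $c$ is not a trigonometric polynomial, as one sees by comparing top frequencies in $c''=-c^3$. Put $a_n=\tau/(2\pi n)$. For infinitely many $n$, the number

$$I_n=\int_0^{2\pi n}a_nc(a_nt)e^{-it}\,dt$$

is therefore nonzero. It does not depend on $\nu$. Integrating the derivative of $we^{-it}$ over a period gives

$$|I_n|\le2\pi n\,\|w_{a_n}\|_\infty\max_{|s|\le a_n}\nu(s).$$

Choose $\nu$ so flat at $0$ that this forces $\|w_{a_n}\|_\infty\ge2$ for these $n$. By continuity, there are open intervals of energies, accumulating at $0$, for which $B_1$ contains no closed orbit. So (a) fails.

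**The index hypothesis in [GPRU, Theorem 3.3] cannot be removed.** That theorem concerns the spatial system, obtained by adding $\ddot z+V_z=0$ to (3). It assumes $V_z(x,y,0)=0$ and $\beta_3=V_{zz}(0)>0$. Its authors ask whether the further condition $i_B\ne0$ is needed. Take

$$V=\tfrac13x^3+\tfrac12y^2+\tfrac12(1+x)z^2.$$

The origin is the only equilibrium, and both assumptions hold. Since

$$\frac d{dt}(\dot x+2y)=-x^2-\tfrac12z^2,$$

a periodic solution has $x=z=0$. The equations then give $y=0$. So there is no closed orbit.

**The degenerate spatial branch is nonplanar.** Suppose that the planar Hessian has eigenvalues $0$ and $\beta\le-4$, and that $i_B\ne0$. It is asked in [GPRU, §3] whether the branch emanating with period $2\pi/\sqrt{\beta_3}$ can be planar. The planar linearization has real spectrum. By the last paragraph of the proof of Theorem 4, planar closed orbits shrinking to the equilibrium have unbounded periods. All closed orbits on the branch sufficiently near its bifurcation point are therefore nonplanar.

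**What remains open.** Theorems 1–3 do not assert that the closed orbits form a connected family. We also do not know whether closed orbits accumulate at *every* essential equilibrium of (1). A counterexample must satisfy (b) and have $d\theta\not\equiv0$. For (2), it must also have $N\ge3$ and $C_0(V)=C_1(V)=0$.

## References

[Ab] A. Abbondandolo, *Lectures on the free period Lagrangian action functional*, arXiv:1309.0149.

[ABM] V. Assenza, G. Benedetti, L. Macarini, *Periodic magnetic geodesics with every low energy: existence and localization*, arXiv:2609.21931.

[Ba] T. Bartsch, *A generalization of the Weinstein–Moser theorems on periodic orbits of a Hamiltonian system near an equilibrium*, Ann. Inst. H. Poincaré Anal. Non Linéaire 14 (1997).

[Bo] S. V. Bolotin, *Libration motions of natural dynamical systems*, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1978).

[BPV] J. B. van den Berg, F. Pasquotto, R. C. Vandervorst, *Closed characteristics on non-compact hypersurfaces in $\mathbb R^{2n}$*, Math. Ann. 343 (2009).

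[Ch] K.-C. Chang, *Infinite Dimensional Morse Theory and Multiple Solution Problems*, Birkhäuser, 1993.

[Co] G. Contreras, *The Palais–Smale condition on contact type energy levels for convex Lagrangian systems*, Calc. Var. 27 (2006).

[Da] E. N. Dancer, *Degenerate critical points, homotopy indices and Morse inequalities*, J. Reine Angew. Math. 350 (1984).

[DR] E. N. Dancer, S. Rybicki, *A note on periodic solutions of autonomous Hamiltonian systems emanating from degenerate stationary solutions*, Differential Integral Equations 12 (1999).

[FGN] G. Fusco, G. F. Gronchi, M. Novaga, *On the existence of connecting orbits for critical values of the energy*, arXiv:1701.07514.

[FR] E. Fadell, P. Rabinowitz, *Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems*, Invent. Math. 45 (1978).

[GKRS] A. Gołębiewska, M. Kowalczyk, S. Rybicki, P. Stefaniak, *Periodic solutions to symmetric Newtonian systems in neighborhoods of orbits of equilibria*, arXiv:2109.11245.

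[GPRU] A. Gołębiewska, E. Pérez-Chavela, S. Rybicki, A. J. Ureña, *Bifurcation of closed orbits from equilibria of Newtonian systems with Coriolis forces*, arXiv:2108.13312.

[HJ] M. Hampton, A. Jensen, *Finiteness of relative equilibria in the planar generalized $N$-body problem with fixed subconfigurations*, J. Geom. Mech. 7 (2015).

[Mc] C. McCord, *Poincaré–Lefschetz duality for the homology Conley index*, Trans. Amer. Math. Soc. 329 (1992).

[Mo] J. Moser, *Periodic orbits near an equilibrium and a theorem by Alan Weinstein*, Comm. Pure Appl. Math. 29 (1976).

[MW] J. Mawhin, M. Willem, *Critical Point Theory and Hamiltonian Systems*, Springer, 1989.

[RR] W. Radzki, S. Rybicki, *Degenerate bifurcation points of periodic solutions of autonomous Hamiltonian systems*, arXiv:math/0604288.

[St] M. Struwe, *Existence of periodic solutions of Hamiltonian systems on almost every energy surface*, Bol. Soc. Brasil. Mat. 20 (1990).

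[SZ] S. Suhr, K. Zehmisch, *Linking and closed orbits*, arXiv:1305.2799.

[Sz] A. Szulkin, *Bifurcation for strongly indefinite functionals and a Liapunov type theorem for Hamiltonian systems*, Differential Integral Equations 7 (1994).

[Va] A. Vanderbauwhede, *Centre manifolds, normal forms and elementary bifurcations*, Dynamics Reported 2 (1989).

[W] A. Weinstein, *Normal modes for nonlinear Hamiltonian systems*, Invent. Math. 20 (1973).

[Z] Q. Zhou, *Equilibrium finiteness and Saari's conjecture for the planar circular restricted $N$-body problem*, arXiv:2611.33570.
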